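\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{On the optimal convergence rate of Markov chains\\ in mixing random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a Markov chain in a stationary random environment whose strong mixing coefficients are at most $e^{-\psi(n)}$. Under a drift condition that contracts on average and a qualitative minorization condition, we obtain a convergence rate in total variation which is optimal for all the usual choices of $\psi$. Geometric ergodicity is guaranteed if and only if $\sum_n 1/\psi(n)<\infty$. In particular, it can fail in a geometrically mixing environment, where the optimal rate is $\exp(-cn/\ln n)$.

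The lower bound comes from a stationary binary process with exponentially decaying $\beta$-mixing coefficients in which $n$ consecutive ones have probability at least $\exp(-Cn/\ln n)$. We also prove Bernstein's inequality for geometrically strongly mixing sequences with a single logarithmic factor. This improves the inequalities of Merlev\`ede, Peligrad and Rio, and the same process shows that the remaining factor is necessary.
\end{abstract}

\section{Introduction}\label{intro}

The ergodic theory of Markov chains in random environments was first developed for countable state spaces, see \cite{cogburn,orey}. On general state spaces, Gerencs\'er and R\'asonyi \cite{gr} replaced Doeblin-type hypotheses by drift and minorization conditions whose constants depend on the environment. They left open the optimality of their rates and the case of a drift that contracts only on average. Such drift conditions were treated in \cite{lr,truquet}.

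More recent work expresses the rate through the strong mixing coefficients $\alpha(n)$ of the environment, see \cite{lt,lrt}. The sharpest estimates known to us are those of Lovas, R\'asonyi and Truquet \cite{lrt}, for bounded perturbations of contractions. When $\alpha(n)$ is of order $n^{-b}$, $\exp(-bn^{\tau})$ with $\tau<1$, or $\exp(-bn)$, their rates are, respectively,
\[
(\ln n/n)^{b},\qquad \exp(-cn^{\tau}),\qquad \exp\left(-\frac{cn}{\ln n\,\ln\ln n}\right).
\]
This leaves a basic question unanswered: do drift and minorization in a geometrically mixing environment imply geometric ergodicity, as they do in a constant environment?

We show that they do not, and we identify the correct rate. If $\alpha(n)\leq e^{-\psi(n)}$, then the chain forgets its initial state up to an error $e^{-s}$ in a time of order
\[
s\Big(1+\sum_{n:\,\psi(n)<s}\frac{1}{\psi(n)}\Big).
\]
Thus polynomial and stretched exponential rates pass from the environment to the chain without loss, while a geometric rate loses a factor $\ln n$ in the exponent. Our principal result is that this loss really occurs, already for a chain with two states. Geometric ergodicity is guaranteed exactly when $\sum_n1/\psi(n)$ converges.

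Behind this lies a question about mixing sequences themselves. For sums of bounded, geometrically strongly mixing variables, the Hoeffding and Bernstein inequalities of Merlev\`ede, Peligrad and Rio \cite{mpr} contain the extra factors $\ln n\,\ln\ln n$ and $(\ln n)^2$. For geometrically ergodic Markov chains, Adamczak \cite{adamczak} proved a Bernstein inequality with a single factor $\ln n$. Bryc and Dembo \cite{bd} obtained large deviations at speed $n$ under a summability condition of the same type as ours, which covers $\psi(n)=n(\ln n)^{1+\delta}$. As far as we know, it was undecided whether geometric mixing forces deviations of order $n$ to be exponentially unlikely. We reduce both factors of \cite{mpr} to $\ln n$, and we show that such deviations can have probability $\exp(-Cn/\ln n)$.

Several ingredients are borrowed. The upper bounds use Cantor-like blocks as in \cite{mpr}, the averaging over covers of \cite{hoeffding,janson}, and the weighted norms of \cite{hm}. Defining a binary process through its correlation function goes back at least to \cite{shearer,agkv}. The new idea is to build this correlation function from the largest Cantor-like subset of a given set, so that the process is exactly as bad as the proof of the upper bound permits.

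The results are stated in Section \ref{mar} and illustrated in Section \ref{dif}. The upper bounds are proved in Sections \ref{stab} and \ref{bern}. Section \ref{sparse} contains the finite construction on which the lower bounds of Section \ref{opt} rest.

\section{Main results}\label{mar}

Let $\mathcal{X},\mathcal{Y}$ be Polish spaces and let $Y_t$, $t\in\mathbb{Z}$, be a stationary $\mathcal{Y}$-valued process. Let $Q(y)=Q(y,\cdot,\cdot)$, $y\in\mathcal{Y}$, be a jointly measurable family of Markov kernels on $\mathcal{X}$. We consider a process $X_t$, $t\geq 0$, with
\[
P(X_{t+1}\in\cdot\,|\,\mathcal{F}_t)=Q(Y_t,X_t,\cdot),\qquad
\mathcal{F}_t:=\sigma(Y_j,\ j\in\mathbb{Z};\ X_j,\ j\leq t).
\]
Put $\mu_t:=\mathrm{Law}(X_t)$ and $Q_{t,u}:=Q(Y_t)\cdots Q(Y_{u-1})$. Kernels act on measures from the right. We write $\Vert\mu-\nu\Vert:=\sup_A|\mu(A)-\nu(A)|$ for the total variation distance. Time intervals consist of integers, and $c,C$ denote positive constants that may change from line to line.

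For random elements $U,U'$, let $\alpha(U,U')$ be the supremum of $|P(A\cap A')-P(A)P(A')|$ over $A\in\sigma(U)$, $A'\in\sigma(U')$. Let $\beta(U,U')$ be the total variation distance between the law of $(U,U')$ and the product of its marginals. Then $\alpha\leq\beta$. For any sequence $Y$, set
\[
\alpha_Y(n):=\sup_t\alpha\big((Y_j)_{j\leq t},(Y_j)_{j\geq t+n}\big),\qquad n\geq1,
\]
and define $\beta_Y(n)$ in the same way. Integration over level sets gives
\begin{equation}\label{cov}
|\mathrm{Cov}(U,U')|\leq\alpha(U,U')\quad\mbox{for $[0,1]$-valued }U,U'.
\end{equation}

\begin{assumption}\label{drift} (Drift on average)
There are measurable functions $V:\mathcal{X}\to[0,\infty)$, $\gamma:\mathcal{Y}\to(0,\infty)$ and $K:\mathcal{Y}\to[1,\infty)$ such that
\[
\int V(z)\,Q(y,x,dz)\leq\gamma(y)V(x)+K(y),\qquad x\in\mathcal{X},\ y\in\mathcal{Y},
\]
where $E[\ln^+\gamma(Y_0)+\ln K(Y_0)]<\infty$ and $E[\ln\gamma(Y_0)]<0$.
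\end{assumption}

\begin{assumption}\label{minor} (Minorization)
For each $R>0$ there is a measurable $\eta_R:\mathcal{Y}\to(0,1]$ such that
\[
\Vert Q(y,x,\cdot)-Q(y,x',\cdot)\Vert\leq1-\eta_R(y)\quad\mbox{whenever }V(x)+V(x')\leq R.
\]
\end{assumption}

Throughout the paper, $\psi:\{1,2,\ldots\}\to[1,\infty)$ is non-decreasing and tends to infinity.

\begin{assumption}\label{env} (Mixing and extremes of the environment)
There are $B_0,C_0>0$ such that, for all $n\geq1$, we have $\alpha_Y(n)\leq C_0e^{-\psi(n)}$ and
\begin{equation}\label{extreme}
P\Big(\sum_{0\leq t<n}\ln^+\gamma(Y_t)+\max_{0\leq t<n}\ln K(Y_t)>B_0n\Big)\leq C_0e^{-\psi(n)}.
\end{equation}
\end{assumption}

\begin{remark}\label{auto}
{\rm Condition \eqref{extreme} is automatic if $\gamma$ and $K$ are bounded. By Markov's inequality it also holds if $\gamma$ is bounded, $\psi(n)=O(n)$ and $E[K^{\delta}(Y_0)]<\infty$ for some $\delta>0$. We do not restrict how small $\eta_R$ may be. In \cite{gr} the minorization constants are controlled quantitatively and no mixing is needed, so environments that are not strongly mixing are covered there but not here.}
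\end{remark}

The rates are expressed through the following quantities, defined for $s\geq1$ and $x>0$:
\begin{eqnarray*}
T(s)&:=&s\Big(1+\sum_{n:\,\psi(n)<s}\frac{1}{\psi(n)}\Big),\\
r(x)&:=&\inf\{e^{-s}:\ s\geq1,\ T(s)\leq x\}\qquad(\inf\emptyset:=1),\\
\bar r(x)&:=&\sum_{k\geq0}r(2^kx).
\end{eqnarray*}
For a signed measure $\mu$, let $\Vert\mu\Vert_V:=\int(1+V)\,d|\mu|$. The contraction coefficient of $Q_{t,u}$ in this norm is
\[
\Lambda_{t,u}:=\sup_{x,x'}\frac{\Vert\delta_xQ_{t,u}-\delta_{x'}Q_{t,u}\Vert_V}{2+V(x)+V(x')}.
\]
It is a universally measurable function of $Y_t,\ldots,Y_{u-1}$.

\begin{theorem}\label{upper}
Under Assumptions \ref{drift}, \ref{minor} and \ref{env} there are $c,C>0$ such that
\begin{equation}\label{up1}
P(\Lambda_{0,n}>e^{-cn})\leq Cr(cn),\qquad n\geq1.
\end{equation}
Suppose also that $\bar r(1)<\infty$. Then there is a stationary sequence of random probabilities $\mu^{\sharp}_t=\mu^{\sharp}(Y_{t-1},Y_{t-2},\ldots)$ with $\mu^{\sharp}_tQ(Y_t)=\mu^{\sharp}_{t+1}$ such that, for $\mu_*:=E[\mu^{\sharp}_0]$ and every $X_0$,
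\begin{equation}\label{up2}
\Vert\mu_n-\mu_*\Vert\leq E\Vert\delta_{X_0}Q_{0,n}-\mu^{\sharp}_n\Vert\leq C\bar r(cn)+P(V(X_0)>e^{cn}).
\end{equation}
The stationary version of the chain, in which $X_t$ has law $\mu^{\sharp}_t$ given $Y$, satisfies
\begin{equation}\label{up3}
\alpha_{(X,Y)}(n)\leq C\bar r(cn).
\end{equation}
\end{theorem}

The next theorem is the central result of the paper. We identify a random subset of $\mathbb{Z}$ with its indicator process.

\begin{theorem}\label{runs}
Assume that $\sum_n1/\psi(n)=\infty$ and $\inf_n\psi(n)/n^{8/9}>0$. For every $\varepsilon>0$ there is a stationary random set $W\subset\mathbb{Z}$ such that
\[
P(0\in W)\leq\varepsilon,\qquad \beta_W(n)\leq\varepsilon e^{-\psi(n)}\quad\mbox{for all }n\geq1,
\]
and
\[
P\big([0,n)\subset W\big)\geq r(17n)^{32}\quad\mbox{for all large }n.
\]
\end{theorem}

To turn this into a statement about chains, take $\mathcal{X}=\{0,1\}$, $\mathcal{Y}=\{0,1,2,\ldots\}$, a non-increasing $\eta:\mathcal{Y}\to(0,1/3]$ and
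\begin{equation}\label{two}
Q(y,x,\cdot):=(1-\eta(y))\delta_x+\eta(y)\frac{\delta_0+\delta_1}{2},\qquad X_0:=0.
\end{equation}
With $V=0$, $\gamma=2/3$ and $K=1$, this model satisfies Assumptions \ref{drift} and \ref{minor}, condition \eqref{extreme}, and the drift and minorization conditions of \cite{gr}. Here $\mu_*$ is the uniform law.

\begin{theorem}\label{lower}
In each of the following cases there are a stationary $Y$ with $\beta_Y(n)\leq e^{-\psi(n)}$, $n\geq1$, and a function $\eta$ such that the chain \eqref{two} obeys the stated bound for all large $n$.
\begin{enumerate}
\item[(a)] For arbitrary $\psi$: $\ \Vert\mu_n-\mu_*\Vert\geq ce^{-\psi(2n)}$.
\item[(b)] For $\psi$ as in Theorem \ref{runs}: $\ \Vert\mu_n-\mu_*\Vert\geq\frac13r(17n)^{32}$.
\end{enumerate}
The stationary version of this chain satisfies $\alpha_X(n)\geq\frac12\Vert\mu_n-\mu_*\Vert$.
\end{theorem}

Part (a) is elementary and is included for completeness. Evaluating $T$ gives the following table, where $b>0$. By Theorem \ref{lower}, each rate in the first five rows is optimal up to the values of the constants.
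\[
\begin{array}{l|l|l}
\psi(n)\mbox{ for large }n & \mbox{order of }T(s) & \mbox{rate in \eqref{up1}--\eqref{up3}}\\ \hline
b\ln n & e^{s/b} & n^{-b}\\
bn^{\tau},\ 0<\tau<1 & s^{1/\tau} & \exp(-cn^{\tau})\\
bn & s\ln s & \exp(-cn/\ln n)\\
bn(\ln n)^{\tau},\ 0<\tau<1 & s(\ln s)^{1-\tau} & \exp(-cn/(\ln n)^{1-\tau})\\
bn\ln n & s\ln\ln s & \exp(-cn/\ln\ln n)\\
bn(\ln n)^{\tau},\ \tau>1 & s & \exp(-cn)
\end{array}
\]

The threshold for a geometric rate can be located with no regularity assumption on $\psi$.

\begin{corollary}\label{test}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_n1/\psi(n)<\infty$.
\item[(ii)] Whenever Assumptions \ref{drift}, \ref{minor} and \ref{env} hold and $X_0$ is deterministic, $\mu_n$ converges exponentially fast in total variation.
\item[(iii)] For every bounded stationary real sequence $\xi$ with $\alpha_{\xi}(n)\leq e^{-\psi(n)}$, $n\geq 1$, and every $\varepsilon>0$, the probability $P(|\xi_1+\ldots+\xi_n-nE\xi_0|\geq\varepsilon n)$ decays exponentially.
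\end{enumerate}
The equivalence remains true if $\alpha$ is replaced by $\beta$ in (ii) and (iii).
\end{corollary}

Our last theorem concerns deviations of all sizes and does not require stationarity.

\begin{theorem}\label{bernstein}
Let $n\geq2$ and let $\xi_1,\ldots,\xi_n$ be centred random variables with $|\xi_i|\leq M$ and $\alpha_{\xi}(g)\leq e^{-bg}$ for all $g\geq1$, where $b>0$. Put $v:=\sum_{i,j}|\mathrm{Cov}(\xi_i,\xi_j)|$. Then, with $C$ depending only on $b$,
\[
P(|\xi_1+\ldots+\xi_n|\geq x)\leq3\exp\left(-\min\left\{\frac{x^2}{36v},\ \frac{x}{CM\ln n}\right\}\right),\qquad x>0.
\]
\end{theorem}

\begin{remark}
{\rm Theorem 2 of \cite{mpr} has $(\ln n)^2$ in place of $\ln n$. Since $v\leq CnM^2$, Theorem \ref{bernstein} also removes the factor $\ln\ln n$ from Theorem 1 of \cite{mpr}. The remaining logarithm cannot be reduced, even if $v$ is replaced by $nM^2$ and $\xi$ is stationary and geometrically $\beta$-mixing. Indeed, apply Theorem \ref{runs} with $\psi(n)=\max\{1,bn\}$ and $\varepsilon=1/2$, and let $\xi_t:=1_{\{t\in W\}}-P(0\in W)$. Then, for large $n$,
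\[
e^{-Cn/\ln n}\leq P(\xi_1+\ldots+\xi_n\geq n/2)\leq e^{-cn/\ln n}.
\]}
\end{remark}

\section{Difference equations in mixing environments}\label{dif}

\begin{example}
{\rm Let $\varepsilon_t$ be i.i.d.\ integrable random variables with a positive continuous density $\varphi$, independent of $Y$. Consider
\[
X_0:=0,\qquad X_{t+1}:=a(Y_t)X_t+\sigma(Y_t,X_t)\varepsilon_{t+1}.
\]
Let $|a|\leq\bar a$ for a constant $\bar a$, and let $E[\ln|a(Y_0)|]<0$. Assume that $0<\underline{\sigma}(y)\leq\sigma(y,x)\leq\overline{\sigma}(y)$ and $E[\overline{\sigma}^{\delta}(Y_0)]<\infty$ for some $\delta>0$.

Assumption \ref{drift} holds with $V(x)=|x|$, $K=1+\overline{\sigma}E|\varepsilon_0|$ and $\gamma=\max\{|a|,\gamma_0\}$, for a small enough $\gamma_0>0$. For $|x|\leq R$, the density of $Q(y,x,\cdot)$ on $[0,1]$ is at least
\[
\eta_R(y):=\overline{\sigma}(y)^{-1}\min\{\varphi(z):\ |z|\leq(1+\bar aR)/\underline{\sigma}(y)\}>0,
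\]
which gives Assumption \ref{minor}. By Remark \ref{auto}, the first three rows of the table apply whenever $Y$ mixes at the corresponding rate. The coefficient $|a|$ may exceed $1$, and $\underline{\sigma}$ may be arbitrarily close to $0$.}
\end{example}

\begin{example}
{\rm For the perturbed contractions of \cite{lrt}, it is shown there that, for two fixed starting points and large $n$, the distance $\Vert\delta_xQ_{0,n}-\delta_{x'}Q_{0,n}\Vert$ is at most a product of factors $1-\eta(Y_t)$. Here $\eta>0$, and $t$ runs through at least $cn$ terms of an arithmetic progression with fixed step. Apply Proposition \ref{sub} below to the sums of $-\eta(Y_t)$ along the progression. It follows that the expected distance is at most $Cr(cn)$ if $\alpha_Y(n)\leq C_0e^{-\psi(n)}$. So these models also forget their starting point at the rates in the table.}
\end{example}

\section{Proofs of stochastic stability}\label{stab}

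Let $G(s):=\min\{n:\psi(n)\geq s\}=1+\#\{n:\psi(n)<s\}$. Clearly $T(s)\geq\max\{s,G(s)\}$ for $s\geq 1$, so
\begin{equation}\label{triv}
e^{-x}\leq r(x),\qquad e^{-\psi(n)}\leq r(n).
\end{equation}
We begin with a deviation bound for subadditive functionals of the environment. For sums with polynomial or stretched exponential mixing, bounds of this order are known, see \cite{rio,mpr2}.

\begin{proposition}\label{sub}
Let $\alpha_Y(n)\leq C_0e^{-\psi(n)}$, $n\geq1$. Let $F_{t,u}=F_{u-t}(Y_t,\ldots,Y_{u-1})$, $t<u$, be random variables in $[-\infty,\infty)$ with $F_{t,w}\leq F_{t,u}+F_{u,w}$. Suppose that, for some $B,\kappa>0$,
\[
P(F_{0,n}>Bn)\leq C_0e^{-\psi(n)},\quad n\geq1,\qquad\mbox{and}\qquad\lim_{n\to\infty}P(F_{0,n}>-4\kappa n)=0.
\]
Then $P(F_{0,n}>-\kappa n)\leq Cr(cn)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
After rescaling $F$ we may assume $B+4\kappa=1$. Put
\[
D_{t,u}:=(B(u-t)-F_{t,u})^+,\qquad A:=\max\{3/\kappa,\ln(16C_0)\}.
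\]
Choose $C_1\geq4/\kappa$ such that $P(D_{0,\ell}<\ell)\leq e^{-A-2}$ for all $\ell\geq C_1$. We first show that
\begin{equation}\label{first}
P(F_{0,n}>-2\kappa n)\leq e^{-s/(4A)}\quad\mbox{if }s\geq2A\mbox{ and }n\geq C_1T(s).
\end{equation}

For $\theta>0$ let $h(\ell):=E[e^{-\theta D_{0,\ell}}]$. Split $[0,2\ell+g)$ into consecutive intervals of lengths $\ell,g,\ell$. If $F$ is at most $B$ times the length on each of them, then $D_{0,2\ell+g}\geq D_{0,\ell}+D_{\ell+g,2\ell+g}$. Together with \eqref{cov} this gives
\begin{equation}\label{rec}
h(2\ell+g)\leq h(\ell)^2+4C_0e^{-\psi(\min\{g,\ell\})}.
\end{equation}

Let $J\geq0$ be maximal with $2^{J+1}A\leq s$, and set $g_j:=G(2^{j+2}A)$ for $0\leq j<J$. Exchanging the order of summation, we get
\[
\sum_{j<J}2^{-j}g_j\leq2+\sum_{g:\,\psi(g)<s}\frac{8A}{\psi(g)}\leq\frac{8AT(s)}{s}\leq\kappa2^{-J}n.
\]
Define $\ell_J:=n$ and $\ell_j:=\lfloor(\ell_{j+1}-g_j)/2\rfloor$ for $j<J$. Since $\ell_j\geq\ell_{j+1}/2-g_j$, we have $2^{-j}\ell_j\geq(1-\kappa)2^{-J}n$ for every $j$. In particular $\ell_j\geq g_j$ and $\ell_0\geq C_1$.

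Take $\theta:=(A+2)/\ell_0$. Then $h(\ell_0)\leq2e^{-A-2}\leq\frac12e^{-A}$. By \eqref{rec},
\[
h(\ell_{j+1})\leq h(\ell_j)^2+4C_0e^{-2^{j+2}A}\leq h(\ell_j)^2+\tfrac14e^{-2^{j+1}A},
\]
so $h(\ell_j)\leq\frac12e^{-2^jA}$ by induction. If $F_{0,n}>-2\kappa n$ then $D_{0,n}<(1-2\kappa)n$. Moreover, $\theta(1-2\kappa)n\leq2^J(A+2)(1-\kappa)$. Markov's inequality yields
\[
P(F_{0,n}>-2\kappa n)\leq e^{\theta(1-2\kappa)n}h(n)\leq e^{2^J(2-\kappa A)}\leq e^{-2^J}\leq e^{-s/(4A)},
\]
which is \eqref{first}.

It remains to remove the factor $4A$, which matters for polynomial rates. Fix integers $p\geq4A$ and $k\geq4p/\kappa$. Let $s\geq2A$ and $n\geq2kC_1T(s)$. Split $[0,n)$ into $k$ intervals with lengths between $n/(2k)$ and $2n/k$. These lengths are at least $C_1T(s)\geq G(s)$. Outside an event of probability $kC_0e^{-s}$, the value of $F$ on each interval is at most $B$ times its length.

Call an interval bad if this value exceeds $-2\kappa$ times its length. Outside the above event, if fewer than $2p$ intervals are bad, then $F_{0,n}\leq-2\kappa n+4pn/k\leq-\kappa n$. If at least $2p$ are bad, then some $p$ pairwise non-adjacent ones are bad. By \eqref{first} and the mixing assumption,
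\[
P(F_{0,n}>-\kappa n)\leq kC_0e^{-s}+2^k\big(e^{-ps/(4A)}+pC_0e^{-s}\big)\leq Ce^{-s}.
\]
Enlarging $C$ covers $s<2A$. The claim follows from the definition of $r$.
\end{proof}

Write $\gamma_t:=\gamma(Y_t)$ and $K_t:=K(Y_t)$. A non-zero signed measure $\mu$ of total mass zero is the mixture of the measures $\delta_x-\delta_{x'}$ with weight $\mu^+(dx)\mu^-(dx')/\mu^+(\mathcal{X})$. Hence $\Lambda_{t,u}$ is the operator norm of $Q_{t,u}$ on such measures for $\Vert\cdot\Vert_V$, and $\ln\Lambda$ is subadditive. Iterating the drift condition gives $Q_{t,u}(1+V)\leq M_{t,u}(1+V)$, where
\[
M_{t,u}:=(u-t+1)\max_{t\leq j<u}K_j\prod_{t\leq j<u}\max\{\gamma_j,1\}.
\]
Thus, with $B:=B_0+1$, condition \eqref{extreme} implies
\begin{equation}\label{growth}
\Lambda_{t,u}\leq M_{t,u},\qquad P(M_{0,n}>e^{Bn})\leq C_0e^{-\psi(n)}.
\end{equation}

The next lemma is a weighted-norm version of the quenched convergence proved in \cite{truquet}.

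\begin{lemma}\label{neg}
Under the assumptions of Theorem \ref{upper}, $P(\ln\Lambda_{0,n}>-4\kappa n)\to0$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
The process $Y$ is mixing, hence ergodic. Take $\epsilon>0$ with $E[\ln\gamma_0]+\epsilon<0$. By the ergodic theorem,
\[
w_t:=\sum_{j\geq1}e^{\epsilon j}K_{t-j}\prod_{i=1}^{j-1}\gamma_{t-i}
\]
is a.s.\ finite. This sequence is stationary, $w_t\geq1$, and $w_{t+1}=e^{\epsilon}(\gamma_tw_t+K_t)$. Fix $R$ with $P(w_0\leq R/4)>0$ and put $\eta_t:=\eta_R(Y_t)$.

Let $\mu$ have total mass zero and $\Vert\mu\Vert_V\leq1$. Set $a_t:=|\mu Q_{0,t}|(\mathcal{X})$ and $v_t:=\int V\,d|\mu Q_{0,t}|$. Then $a_{t+1}\leq a_t$ and $v_{t+1}\leq\gamma_tv_t+K_ta_t$. If $a_t>0$, write $\mu Q_{0,t}=\frac{a_t}{2}(\pi-\pi')$ with mutually singular probabilities $\pi,\pi'$. Under $\pi\otimes\pi'$, the set $\{V(x)+V(x')>R\}$ has measure at most $2v_t/(a_tR)$. So Assumption \ref{minor} gives
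\[
a_{t+1}\leq(1-\eta_t)a_t+2\eta_tv_t/R.
\]
Consequently $z_t:=\max\{a_t,v_t/w_t\}$ satisfies $z_0\leq1$ and $z_{t+1}\leq\chi_tz_t$, where
\[
\chi_t:=\max\big\{e^{-\epsilon},\ 1-\tfrac12\eta_t1_{\{w_t\leq R/4\}}\big\}.
\]
It follows that $\Lambda_{0,n}\leq2w_n\chi_0\cdots\chi_{n-1}$. By stationarity, $n^{-1}\ln w_n\to0$ in probability. The ergodic theorem now gives the claim with $\kappa:=-E[\ln\chi_0]/5>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{growth} and Lemma \ref{neg}, Proposition \ref{sub} applies to $F=\ln\Lambda$. Hence $P(\Lambda_{0,n}>e^{-\kappa n})\leq Cr(cn)$, which gives \eqref{up1}.

Now let $\bar r(1)<\infty$. Fix $x_0\in\mathcal{X}$ and put $\nu_n:=\delta_{x_0}Q_{-n,0}$ and $d(n):=\lceil\kappa n/(4B)\rceil$. By \eqref{triv} and \eqref{growth}, the event
\[
\mathcal{E}_n:=\{\Lambda_{-n,0}\leq e^{-\kappa n},\ M_{-n-d(n),-n}\leq e^{Bd(n)}\}
\]
fails with probability at most $Cr(cn)$. On $\mathcal{E}_n$, for $n\leq n'\leq n+d(n)$,
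\[
\Vert\nu_{n'}-\nu_n\Vert_V\leq\Lambda_{-n,0}\Vert\delta_{x_0}Q_{-n',-n}-\delta_{x_0}\Vert_V\leq Ce^{-\kappa n/2}.
\]
Use this along the sequence $t_0:=n$, $t_{i+1}:=t_i+d(t_i)$. It doubles within a bounded number of steps, so $\sum_iP(\mathcal{E}_{t_i}^c)\leq C\bar r(cn)$. By the Borel--Cantelli lemma, $\nu_n$ converges a.s.\ in $\Vert\cdot\Vert_V$ to a probability $\mu_0^{\sharp}$, and
\begin{equation}\label{pull}
E\Vert\nu_n-\mu^{\sharp}_0\Vert\leq C\bar r(cn).
\end{equation}
The shifted limits $\mu^{\sharp}_t$ clearly satisfy $\mu^{\sharp}_tQ(Y_t)=\mu^{\sharp}_{t+1}$. For any $X_0$, the definition of $\Lambda$ and \eqref{triv} give
\begin{equation}\label{forget}
E\Vert\delta_{X_0}Q_{0,n}-\delta_{x_0}Q_{0,n}\Vert\leq Cr(cn)+P(V(X_0)>e^{\kappa n/2}).
\end{equation}
Together with \eqref{pull}, shifted by $n$, this proves \eqref{up2}.

Finally, consider the stationary version. With $d=d(n)$,
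\[
P(V(X_0)>e^{\kappa n/2})\leq E\Vert\nu_d-\mu_0^{\sharp}\Vert+P(M_{-d,0}>e^{Bd})+(1+V(x_0))e^{Bd-\kappa n/2}\leq C\bar r(cn).
\]
Let $A\in\sigma(X_t,Y_t:t\leq0)$ and $A'\in\sigma(X_t,Y_t:t\geq2n)$. Then $P(A'|\mathcal{F}_n)$ is the integral of a $[0,1]$-valued function $\phi(\cdot,Y_{2n},Y_{2n+1},\ldots)$ against $\delta_{X_n}Q_{n,2n}$. Let $U$ be the integral of the same function against $\delta_{x_0}Q_{n,2n}$. By \eqref{forget} and stationarity, $E|P(A'|\mathcal{F}_n)-U|\leq C\bar r(cn)$. The variable $U$ depends only on $(Y_t)_{t\geq n}$, and $P(A|Y)$ depends only on $(Y_t)_{t\leq0}$. Therefore
\[
|\mathrm{Cov}(1_A,1_{A'})|\leq|\mathrm{Cov}(P(A|Y),U)|+C\bar r(cn)\leq\alpha_Y(n)+C\bar r(cn),
\]
and \eqref{up3} follows from \eqref{triv}.
\end{proof}

\section{Proof of the Bernstein inequality}\label{bern}

In \cite{mpr} the sum is estimated on a Cantor-like set, and the procedure is repeated on what is left. The repetition causes the additional logarithms. We instead average over all translates of a single set.

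\begin{proof}[Proof of Theorem \ref{bernstein}]
We may assume $M=1$ and $v>0$. Put $\xi_i:=0$ for $i\notin[1,n]$, $S(A):=\sum_{i\in A}\xi_i$ and $S:=S(\mathbb{Z})$. Let
\[
J:=\lceil\log_2n\rceil,\qquad g_j:=\left\lceil\frac{2^{j+1}+\ln(8n)}{b}\right\rceil,\qquad
\ell_0:=\Big\lceil\sum_{0\leq j<J}2^{-j-1}g_j\Big\rceil\leq C\ln n.
\]
Define $\mathcal{C}_0:=[0,\ell_0)$, $\mathcal{C}_{j+1}:=\mathcal{C}_j\cup(\mathcal{C}_j+\ell_j+g_j)$ and $\ell_{j+1}:=2\ell_j+g_j$. Then $\mathcal{C}_j\subset[0,\ell_j)$ and $|\mathcal{C}_j|=2^j\ell_0$. Also $\ell_J\leq2|\mathcal{C}_J|$ and $n\leq|\mathcal{C}_J|$.

Let $0<\theta\leq1/\ell_0$ and $L(A):=E[e^{\theta S(A)}]$. By Jensen's inequality, $L(A)\geq1$. Since $e^u\leq1+u+u^2$ for $|u|\leq1$, every translate $A$ of $\mathcal{C}_0$ satisfies $L(A)\leq\exp(\theta^2\mathrm{Var}\,S(A))$. If $A,A'$ are the two halves of a translate of $\mathcal{C}_{j+1}$, then $\theta S(A)$ and $\theta S(A')$ are at most $2^j$. So \eqref{cov} gives
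\[
L(A\cup A')\leq L(A)L(A')+e^{2^{j+1}-bg_j}\leq\Big(1+\frac{1}{8n}\Big)L(A)L(A').
\]
A translate of $\mathcal{C}_J$ is assembled in fewer than $2n$ such steps, and the variances over its disjoint elementary blocks add up to at most $v$. Thus $L(\mathcal{C}_J+z)\leq\exp(1/4+\theta^2v)$ for every $z\in\mathbb{Z}$.

Choose a set $Z$ of exactly $3|\mathcal{C}_J|$ integers containing every $z$ for which $\mathcal{C}_J+z$ meets $[1,n]$. Each integer lies in exactly $|\mathcal{C}_J|$ translates, so $S/3=|Z|^{-1}\sum_{z\in Z}S(\mathcal{C}_J+z)$. By convexity,
\[
P(S\geq x)\leq e^{-\theta x/3}E[e^{\theta S/3}]\leq\exp(1/4+\theta^2v-\theta x/3).
\]
For $\theta:=\min\{x/(6v),1/\ell_0\}$ the right-hand side is at most $e^{1/4}e^{-\theta x/6}$. The same bound holds for $-S$, and $2e^{1/4}<3$.
\end{proof}

\section{Sparse sets}\label{sparse}

Fix a non-decreasing function $m:\{1,2,\ldots\}\to\{1,2,\ldots\}$. We call a finite set $D\subset\mathbb{Z}$ \emph{sparse} if $|D|\leq1$, or if $D$ is the union of non-empty sparse sets $D',D''$ with
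\[
\max D'<\min D''\qquad\mbox{and}\qquad|D|\leq m(\min D''-\max D').
\]
By induction, subsets of sparse sets are sparse, and so is every set with at most $m(1)$ elements. For a finite set $A$, put
\[
f(A):=\max\{|D|:\ D\subset A,\ D\mbox{ sparse}\}.
\]
The function $f$ is monotone and subadditive.

Let $N(j)$ be the least $N$ such that $[0,N)$ contains a sparse set with $j$ elements. Where it is finite, $N(j)$ is strictly increasing in $j$, so $f([0,N(j)))=j$. The following estimate is the source of the function $T$ in the lower bound.

\begin{lemma}\label{span}
We have $\displaystyle N(j)\geq j\Big(1+\frac12\sum_{h:\,m(h)<j}\frac{1}{m(h)}\Big)$.
\end{lemma}

\begin{proof}
Let $D$ be sparse with $|D|=j$. Its successive splittings form a binary tree whose nodes are subsets of $D$. Each internal node corresponds to a different pair of consecutive points of $D$.

Fix $h$ with $m(h)<j$. The nodes with more than $m(h)$ elements are internal and form a subtree containing the root. Let $p\geq1$ be their number. Their $p+1$ children outside the subtree partition $D$, so $j\leq(p+1)m(h)\leq2pm(h)$. At each of these $p$ nodes, the corresponding points are more than $h$ apart. Hence the number $p_h$ of consecutive pairs at distance greater than $h$ is at least $j/(2m(h))$. It remains to note that $\max D-\min D+1=j+\sum_{h\geq1}p_h$.
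\end{proof}

A \emph{Bernoulli set} with parameter $q$ contains each site independently with probability $q$.

\begin{lemma}\label{block}
For all integers $N\geq1$ and all $\Theta\geq0$ there is a random set $U\subset[0,N)$ with
\[
P(U\supset A)=\rho(A):=e^{-\Theta f(A)}N^{-|A|},\qquad A\subset[0,N).
\]
It has the following properties.
\begin{enumerate}
\item[(a)] Its law is within total variation distance $4e^{-\Theta m(1)}$ of that of a Bernoulli set with parameter $e^{-\Theta}/N$.
\item[(b)] If $\min I'-\max I\geq h\geq1$, then $\beta(U\cap I,U\cap I')\leq4e^{-\Theta m(h)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By M\"obius inversion, the only candidate for $P(U=A)$ is
\[
p(A):=\sum_{i\geq0}(-1)^i\Sigma_i,\qquad\Sigma_i:=\sum_{A'\supset A,\ |A'\setminus A|=i}\rho(A').
\]
Since $f$ is monotone, adding a point to a set divides $\rho$ by at least $N$. There are at most $N$ points to add, so $\Sigma_{i+1}\leq\Sigma_i$ and $p(A)\geq0$. The total mass of $p$ is $\rho(\emptyset)=1$. This proves existence.

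Suppose that two laws $p,p'$ on the subsets of a set of at most $N$ sites have inclusion probabilities $\rho,\rho'$ with $|\rho(A)-\rho'(A)|\leq\epsilon N^{-|A|}$ for all $A$. The inversion formula gives
\begin{equation}\label{inv}
\Vert p-p'\Vert\leq\frac12\sum_A2^{|A|}|\rho(A)-\rho'(A)|\leq\frac{\epsilon}{2}\Big(1+\frac2N\Big)^N\leq4\epsilon.
\end{equation}

For (a), take $\rho'(A)=e^{-\Theta|A|}N^{-|A|}$. If $|A|\leq m(1)$, then $f(A)=|A|$. Otherwise both $f(A)$ and $|A|$ are at least $m(1)$. So \eqref{inv} applies with $\epsilon=e^{-\Theta m(1)}$.

For (b), let $A\subset I$ and $A'\subset I'$. The union of a sparse subset of $A$ and a sparse subset of $A'$ is sparse provided that it has at most $m(h)$ elements. Therefore
\[
\min\{f(A)+f(A'),m(h)\}\leq f(A\cup A')\leq f(A)+f(A').
\]
So the numbers $f(A\cup A')$ and $f(A)+f(A')$ are either equal or both at least $m(h)$. It follows that
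\[
|\rho(A\cup A')-\rho(A)\rho(A')|\leq e^{-\Theta m(h)}N^{-|A\cup A'|},
\]
and we apply \eqref{inv} to the joint law and the product of its marginals.
\end{proof}

\section{Proofs of optimality}\label{opt}

Until Theorem \ref{runs} is proved, $\psi$ satisfies its hypotheses. We build a stationary set from the blocks of Lemma \ref{block} on a sequence of scales. A site of a block of level $k+1$ will stand for a completely filled block of level $k$.

Two elementary properties of $\beta$ will be used. First, changing the law of $(U,U')$ by $\delta$ in total variation changes $\beta(U,U')$ by at most $3\delta$. Second, for independent pairs $(U_i,U_i')$,
\begin{equation}\label{betasum}
\beta\big((U_i)_i,(U'_i)_i\big)\leq\sum_i\beta(U_i,U_i').
\end{equation}

Let $\sigma$ be a large integer and put $\sigma_1:=\sigma$, $\sigma_{k+1}:=\sigma_k^4$ and $n_0:=1$. Recursively in $k$, define
\[
m_1(h):=\sigma_1^3,\qquad m_k(h):=\left\lceil\frac{\psi(2n_{k-1}h)}{\sigma_k}\right\rceil+1,\quad k\geq2.
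\]
Let $N_k(j)$ be the function of Section \ref{sparse} for $m=m_k$, and set
\[
N_k:=N_k(\sigma_k^3),\qquad n_k:=n_{k-1}N_k.
\]

Let $\pi_k$ be the law given by Lemma \ref{block} for $m_k$, $N_k$ and a number $\Theta_k$ chosen below. Denote its inclusion probabilities by $\rho_k$. The full set $[0,N_k)$ has probability
\[
q_k:=e^{-\Theta_k\sigma_k^3}N_k^{-N_k},\qquad k\geq1.
\]
We put $\Theta_1:=\sigma_1$ and require
\begin{equation}\label{match}
1-\big(1-e^{-\Theta_k}/N_k\big)^{N_k}=q_{k-1},\qquad k\geq1.
\end{equation}
For $k=1$ this defines $q_0$, and for $k\geq2$ it defines $\Theta_k$. Indeed, $1-(1-x/N)^N$ is continuous, increasing and between $x/2$ and $x$ for $x\in[0,1]$, while $q_{k-1}\leq 1/2$. In particular,
\begin{equation}\label{match2}
q_{k-1}\leq e^{-\Theta_k}\leq2q_{k-1}.
\end{equation}

\begin{lemma}\label{par}
If $\sigma$ is large enough then, for all $k\geq1$ and $1\leq j\leq\sigma_k^3$,
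\[
N_k(j)\ln N_k\leq j\sigma_k^{4/5},\qquad n_k\leq\sigma_k^6,\qquad\sigma_k\leq\Theta_k\leq2\sigma_k.
\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $\psi$. We have $N_1(j)=j$. Let $k\geq2$. From $N_l\geq\sigma_l^3$ we get $n_{k-1}\geq\sigma_k/\sigma_1\geq\sigma_k^{3/4}$. Let $h(i)$ be the least $h$ with $m_k(h)\geq i$. Since $\psi(n)\geq cn^{8/9}$,
\[
h(i)\leq1+\frac{C(i\sigma_k)^{9/8}}{n_{k-1}}\leq Ci\sigma_k^{3/4},\qquad 1\leq i\leq2\sigma_k^3.
\]
Two translates of a sparse set of size $i$, placed at distance $h(2i)$, form a sparse set. Thus $N_k(2i)\leq2N_k(i)+h(2i)$. Iterating along the powers of two yields
\[
N_k(j)\leq Cj\sigma_k^{3/4}\ln\sigma_k,\qquad j\leq\sigma_k^3.
\]
For large $\sigma$ this implies $N_k\leq\sigma_k^4$ and the first two claims.

By \eqref{match2}, $\Theta_k\sigma_k^3\leq\Theta_{k+1}\leq\Theta_k\sigma_k^3+N_k\ln N_k$. Hence
\[
0\leq\frac{\Theta_{k+1}}{\sigma_{k+1}}-\frac{\Theta_k}{\sigma_k}\leq\sigma_k^{-1/5},
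\]
and the third claim follows for large $\sigma$.
\end{proof}

By Lemma \ref{par}, the $\beta$-coefficient in Lemma \ref{block}(b) for $\pi_k$ is at most
\begin{equation}\label{err}
4e^{-\sigma_k}e^{-\psi(2n_{k-1}h)},
\end{equation}
and the distance in Lemma \ref{block}(a) obeys the same bound with $h=1$. For $k=1$ both quantities vanish, because $\pi_1$ is the law of a Bernoulli set. Put $\epsilon_{\sigma}:=\sum_k\sigma_k^6e^{-\sigma_k}$, which tends to $0$ as $\sigma\to\infty$.

We can now define the random sets. Fix a top level $\bar k$ and let $W_{\bar k}\subset\mathbb{Z}$ be a Bernoulli set with parameter $q_{\bar k}$. Independently of it, take independent sets $\tilde U^k_z$, $1\leq k\leq\bar k$, $z\in\mathbb{Z}$, where $\tilde U^k_z$ has law $\pi_k$ conditioned on not being full. For $k=\bar k,\ldots,1$, define
\[
U^k_z:=\begin{cases}[0,N_k)&\mbox{if }z\in W_k,\\ \tilde U^k_z&\mbox{if }z\notin W_k,\end{cases}
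\qquad
W_{k-1}:=\bigcup_{z\in\mathbb{Z}}\big(z+n_{k-1}U^k_z\big).
\]
Every $W_k$ is stationary. The block $U^k_z$ contributes only points of $[z,z+n_k-n_{k-1}]$. By induction on $k$,
\begin{equation}\label{fill}
z\in W_k\quad\mbox{implies}\quad[z,z+n_k)\subset W_0.
\end{equation}

Let $I$ be a finite interval. We call a random set \emph{$(I,q)$-free} if its parts to the left of $I$, in $I$, and to the right of $I$ are independent, and its part in $I$ is a Bernoulli set with parameter $q$. The next lemma says that, near any given place, the higher levels are almost invisible.

\begin{lemma}\label{free}
Let $0\leq k\leq\bar k$ and $1\leq|I|\leq2n_k$. The law of $W_k$ is within total variation distance
\[
\delta_k:=\sum_{l=k+1}^{\bar k}8n_le^{-\sigma_l}e^{-\psi(2n_{l-1})}\leq8\epsilon_{\sigma}e^{-\psi(2n_k)}
\]
of the law of an $(I,q_k)$-free set.
\end{lemma}

\begin{proof}
The case $k=\bar k$ is trivial. Assume the claim for some $k\geq1$, and let $|I|\leq2n_{k-1}$. The interval $I':=I+(-n_k,0]$ has at most $2n_k$ points. At a cost $\delta_k$, replace $W_k$ by an $(I',q_k)$-free set independent of the $\tilde U^k_z$.

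After this replacement the blocks $U^k_z$, $z\in I'$, are independent with law $\pi_k$. They, the family of blocks with $z<\min I'$, and the family with $z>\max I'$ are mutually independent. The first of these two families contributes only to the left of $I$, and the second only to the right of $I$.

Next replace the blocks with $z\in I'$ by independent Bernoulli subsets of $[0,N_k)$ with parameter $e^{-\Theta_k}/N_k$. By \eqref{err} this costs at most $8n_ke^{-\sigma_k}e^{-\psi(2n_{k-1})}$. Each of the resulting independent indicators affects a single point of $W_{k-1}$. Each point of $I$ is affected by exactly $N_k$ of them and by nothing else. By \eqref{match}, the modified $W_{k-1}$ is $(I,q_{k-1})$-free.
\end{proof}

\begin{lemma}\label{mix}
We have $P(0\in W_0)\leq9\epsilon_{\sigma}$ and $\beta_{W_0}(g)\leq28\epsilon_{\sigma}e^{-\psi(g)}$ for $1\leq g\leq2n_{\bar k}$.
\end{lemma}

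\begin{proof}
Lemma \ref{free} and \eqref{match2} give $P(0\in W_0)\leq q_0+\delta_0\leq9\epsilon_{\sigma}$.

Let $k\geq1$ be minimal with $g\leq2n_k$, and put $g':=g-n_{k-1}+1$. Then $g'\geq g/2$. Whether $t\in W_0$ is determined by $W_{k-1}\cap(t-n_{k-1},t]$ and the sets $\tilde U^l_z$ with $l<k$ and $z\in(t-n_{k-1},t]$. These sets are independent of each other and of $W_{k-1}$. Hence $\beta_{W_0}(g)\leq\beta_{W_{k-1}}(g')$.

Let $I:=(-n_k,0]$ and replace $W_k$ by an $(I,q_k)$-free set. This changes the $\beta$-coefficient between $W_{k-1}\cap(-\infty,0]$ and $W_{k-1}\cap[g',\infty)$ by at most $3\delta_k$. Blocks of level $k$ indexed to the left of $I$ do not reach $[g',\infty)$, and those indexed to the right of $I$ do not reach $(-\infty,0]$. The blocks indexed by $I$ now have law $\pi_k$, and they and the two outer families are mutually independent.

In each block indexed by $I$, the sites contributing to the two half-lines are at distance at least $h:=\lceil g'/n_{k-1}\rceil$, and $2n_{k-1}h\geq g$. So \eqref{betasum} and \eqref{err} give
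\[
\beta_{W_0}(g)\leq3\delta_k+4n_ke^{-\sigma_k}e^{-\psi(g)}\leq28\epsilon_{\sigma}e^{-\psi(g)}.\qedhere
\]
\end{proof}

It remains to find long intervals in $W_0$. For a set $\mathcal{S}$ of real numbers, put
\[
H(\mathcal{S}):=\sum_{g:\,2\psi(g)\in\mathcal{S}}\frac{1}{\psi(g)},\qquad\mbox{and let}\qquad
\mathcal{S}_{\sigma}:=\bigcup_{k\geq2}[\sigma_k^2,\sigma_k^4)\subset\mathbb{R}.
\]

\begin{lemma}\label{long}
If $\sigma_2\leq4s<\sigma_{\bar k+1}$ and $n\leq\frac{s}{8}H(\mathcal{S}_{\sigma}\cap[0,2s))$, then $P([0,n)\subset W_0)\geq e^{-16s}$.
\end{lemma}

\begin{proof}
For $1\leq j\leq\sigma_k^3$ define
\[
u_k(j):=\frac{n_{k-1}N_k(j)}{j\sigma_k},\qquad\mbox{so that}\qquad u_k(1)=\frac{n_{k-1}}{\sigma_k},\quad u_{k+1}(1)=u_k(\sigma_k^3).
\]
Let $k\geq2$ and $d:=2n_{k-1}$. Consider the integer interval $\mathcal{G}:=\{g:\sigma_k^2\leq2\psi(g)<j\sigma_k\}$. If $dh\in\mathcal{G}$, then $m_k(h)\leq2\psi(dh)/\sigma_k<j$. On $\mathcal{G}$ the function $1/\psi$ is non-increasing and at most $2/\sigma_k^2$. Cutting $\mathcal{G}$ at the multiples of $d$, we obtain
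\[
H([\sigma_k^2,j\sigma_k))\leq\frac{2d}{\sigma_k^2}+\sum_{h:\,dh\in\mathcal{G}}\frac{d}{\psi(dh)}
\leq4u_k(1)\Big(\frac{1}{\sigma_k}+\sum_{h:\,m_k(h)<j}\frac{1}{m_k(h)}\Big).
\]
Lemma \ref{span} therefore implies
\[
u_k(j)\geq\Big(1-\frac{1}{2\sigma_k}\Big)u_k(1)+\frac18H([\sigma_k^2,j\sigma_k)).
\]
Since $\prod_k(1-1/(2\sigma_k))\geq1/2$, iteration over the levels gives
\begin{equation}\label{length}
u_k(j)\geq\frac{1}{16}H(\mathcal{S}_{\sigma}\cap[0,j\sigma_k)).
\end{equation}

Now choose $k\in[2,\bar k]$ with $\sigma_k\leq4s<\sigma_{k+1}$, and let $j:=\lfloor4s/\sigma_k\rfloor$. Then $1\leq j<\sigma_k^3$ and $2s\leq j\sigma_k\leq4s$. By \eqref{length}, $n_{k-1}N_k(j)\geq n$. The set $A:=[0,N_k(j))$ is a proper subset of $[0,N_k)$, so $q_k\leq\rho_k(A)/N_k\leq\rho_k(A)/2$. If $\tilde U^k_0\supset A$, then $n_{k-1}A\subset W_{k-1}$, and $[0,n)\subset W_0$ by \eqref{fill}. Using Lemma \ref{par}, we conclude that
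\[
P([0,n)\subset W_0)\geq\rho_k(A)-q_k\geq\tfrac12e^{-\Theta_kj-N_k(j)\ln N_k}\geq e^{-4j\sigma_k}\geq e^{-16s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{runs}]
Let $W^{\sigma}$ be a weak limit point of $W_0$ as $\bar k\to\infty$, in the compact space $\{0,1\}^{\mathbb{Z}}$. It is stationary. Probabilities of cylinder events pass to the limit. So do upper bounds on $\beta(g)$, because $\beta(g)$ is the supremum of the corresponding coefficients for finite windows. Thus $W^{\sigma}$ satisfies the estimates of Lemmas \ref{mix} and \ref{long} for all $g\geq1$ and all $s\geq\sigma_2/4$.

Let $W$ be the union of independent copies of $W^{\sigma}$ and $W^{\sigma^2}$, where $\sigma$ is so large that $28(\epsilon_{\sigma}+\epsilon_{\sigma^2})\leq\varepsilon$. By Lemma \ref{mix} and \eqref{betasum}, $W$ has the required density and mixing bounds.

The sets $\mathcal{S}_{\sigma}$ and $\mathcal{S}_{\sigma^2}=\bigcup_{k\geq2}[\sigma_k^4,\sigma_{k+1}^2)$ together cover $[\sigma^8,\infty)$. So for each $s$, one of them carries at least half of $H([\sigma^8,2s))$. This number differs from $T(s)/s$ by a constant for large $s$, and $T(s)/s\to\infty$ by hypothesis. Hence Lemma \ref{long} shows that, for all large $s$,
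\[
P([0,n)\subset W)\geq e^{-16s}\quad\mbox{whenever }n\leq T(s)/17.
\]
Take $s:=-2\ln r(17n)$. This tends to infinity with $n$, and $T(s)>17n$ for large $n$ by the definition of $r$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\Pi_n:=E\prod_{0\leq t<n}(1-\eta(Y_t))$. For the chain \eqref{two} we have $\Vert\mu_n-\mu_*\Vert=\Pi_n/2$. For its stationary version, $\mathrm{Cov}(X_0,X_n)=\Pi_n/4$. This proves the last assertion, and it remains to bound $\Pi_n$ from below.

(a) For $i\geq1$ let $L_i:=G(i)$. Independently for all $z\in\mathbb{Z}$ and $i\geq1$, place an interval $[z,z+L_i)$ of type $i$ with probability $p_i:=e^{-i}/(4L_i)$. Let $Y_t$ be the largest type covering $t$, or $0$ if there is none. It is a.s.\ finite by the Borel--Cantelli lemma. An interval of type $i$ can meet both $(-\infty,0]$ and $[g,\infty)$ only if $L_i>g$, that is, only if $i>\psi(g)$. So \eqref{betasum} gives
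\[
\beta_Y(g)\leq\sum_{i>\psi(g)}2L_ip_i\leq e^{-\psi(g)}.
\]
Put $\eta(0):=1/3$ and $\eta(i):=1/(3L_i)$. For $i=\lfloor\psi(2n)\rfloor+1$ we have $L_i>2n$. Hence an interval of type $i$ covers $[0,n)$ with probability at least $1-(1-p_i)^{L_i/2}\geq e^{-i}/16$. On this event the product is at least $2/3$, so $\Pi_n\geq ce^{-\psi(2n)}$.

(b) Take independent sets $W^{(i)}$, $i\geq1$, from Theorem \ref{runs} with $\varepsilon=2^{-i}$. Let $Y_t$ be the largest $i$ with $t\in W^{(i)}$, or $0$ if there is none. Again $Y_t$ is a.s.\ finite, and $\beta_Y(g)\leq e^{-\psi(g)}$ by \eqref{betasum}. Choose $1\leq t_1<t_2<\ldots$ such that
\[
P([0,n)\subset W^{(i)})\geq r(17n)^{32},\qquad n\geq t_i,
\]
and put $\eta(i):=1/(3t_{i+1})$, $i\geq0$. Let $t_i\leq n<t_{i+1}$. On the event $\{[0,n)\subset W^{(i)}\}$ the product is at least $1-n\eta(i)\geq2/3$. Thus $\Pi_n\geq\frac23r(17n)^{32}$.
\end{proof}

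\begin{proof}[Proof of Corollary \ref{test}]
Under (i) we have $T(s)\leq Cs$, so $r$ and $\bar r$ decay exponentially. Theorem \ref{upper} gives (ii). Proposition \ref{sub}, applied to the sums of $\pm(\xi_t-E\xi_0)-\varepsilon$, gives (iii).

Suppose that (i) fails, and let $\tilde\psi(n):=\max\{\psi(n),n\}$. Then $\sum_n1/\tilde\psi(n)=\infty$. This is clear if $\tilde\psi=\psi$ eventually. Otherwise $\tilde\psi(n)=n$ for infinitely many $n$, and for each such $n$ the terms with indices in $(n/2,n]$ add up to at least $1/2$.

So Theorems \ref{runs} and \ref{lower}(b) apply to $\tilde\psi$. For this function $T(s)/s\to\infty$, and therefore $-\ln r(n)=o(n)$. The indicator process of $W$, with $\varepsilon=1/2$, then violates (iii), and the chain \eqref{two} violates (ii). In both examples the $\beta$-mixing coefficients are at most $e^{-\psi(n)}$.
\end{proof}

\end{document}
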